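\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\proj}{proj}
\newcommand{\rand}{\mathrm{rand}_d}
\newcommand{\types}{\mathcal{T}}
\newcommand{\tests}{\mathcal{F}}
\newcommand{\cols}{\mathcal{C}}
\newcommand{\real}{\mathbb{R}}
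\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bz}{\boldsymbol{z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the Hardness of Approximating Max-Cut on Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is cubic if every vertex has three neighbours, and three is the smallest degree at which Max-Cut is NP-hard. The record inapproximability ratio for this case, $151/152\approx 0.9934$, was set by Berman and Karpinski in 2001. In this paper we show that, unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm distinguishes cubic graphs in which a fraction $17/18-\varepsilon$ of the edges can be cut from those in which at most a fraction $0.9242$ can be cut. This gives the ratio $0.9786$. The reduction starts from the recent Unique Games Theorem.

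The bound is a case of a general result. For every $d$-regular Ramanujan graph, it is hard to distinguish $d$-regular graphs whose normalised optimum is nearly as large as that of the Ramanujan graph from those whose normalised optimum barely exceeds that of a random $d$-regular graph. This holds for Max-$q$-Cut and for Independent Set. It establishes in the worst case the gaps that a conjecture of Kunisky and Yu on random lifts predicts in the average case. The proof uses no amplifiers. We instead compare the output of the reduction with a random regular graph by interpolation, and control the interpolation through a non-reconstruction property of unique games of small value.
\end{abstract}

\section{Introduction}

In the Max-Cut problem the vertices of a graph are to be split into two sides so that as many edges as possible go between the sides. We call the largest possible fraction of such edges the \emph{cut fraction} of the graph. The problem is trivial when all degrees are at most two, and it is NP-hard already when they are at most three \cite{Yan}. This paper is about how well it can be approximated at degree three and at other small degrees.

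\subsection{History of Max-Cut on graphs of bounded degree}

On general graphs, the algorithm of Goemans and Williamson \cite{GW} achieves the ratio $\alpha_{\mathrm{GW}}\approx 0.878$. Khot, Kindler, Mossel and O'Donnell \cite{KKMO}, together with \cite{MOO}, showed that this is optimal under Khot's Unique Games Conjecture \cite{Khot}. A proof of that conjecture appeared in September 2026 \cite{UGT}.

Bounded degree makes the problem easier. Feige, Karpinski and Langberg \cite{FKL} beat $\alpha_{\mathrm{GW}}$ for every degree bound $d$, and Halperin, Livnat and Zwick \cite{HLZ} reached $0.9326$ for $d=3$. For large $d$ the picture is now nearly complete. Buhai et al.\ \cite{BGH} proved that the best ratio is $\alpha_{\mathrm{GW}}+\widetilde\Theta(1/d)$, where the hardness is by a randomised reduction from Unique Games.

Much less is known about hardness for small $d$. Max-Cut on cubic graphs is APX-hard \cite{AK}. Berman and Karpinski proved that it is NP-hard to beat the ratio $330/331$ \cite{BK99}, and then improved this to $151/152$ \cite{BK01}. We know of no later improvement, with or without the Unique Games Conjecture.

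\subsection{Amplifiers and sampling}

There are two established ways to lower the degree of a hard instance. The first, used in \cite{BK99,BK01}, replaces each variable by an \emph{amplifier}. This is a sparse graph on copies of the variable that is so well connected that it never pays to give the copies different values. Most edges of the final graph then lie inside amplifiers, where they contribute nothing to the gap.

The second, due to Trevisan \cite{Tre}, makes many copies of each variable and samples a sparse random set of edges between the copies. Soundness is proved by a union bound over cuts, which is refined in \cite{BGH}. The resulting error terms are small only when $d$ is large.

Our reduction also samples a random graph. The difference is that the whole neighbourhood of a vertex is sampled at once, and that there is no union bound over cuts.

\subsection{Random regular graphs and Ramanujan lifts}

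A large random cubic graph has cut fraction below $0.9242$. This was proved by Coja-Oghlan, Loick, Mezei and Sorkin \cite{CLMS} with the interpolation method from the theory of spin glasses, and it was sharpened by Harangi \cite{Har25}. No efficient algorithm is known that certifies such a bound for a given graph.

Kunisky and Yu \cite{KY}, building on Bandeira et al.\ \cite{BBKMW}, proposed an explanation. A $d$-regular graph is \emph{Ramanujan} if all of its eigenvalues, apart from one copy of $d$, have absolute value at most $2\sqrt{d-1}$. They conjectured that a slightly perturbed random lift of a fixed Ramanujan graph cannot be told apart from a random $d$-regular graph in polynomial time. A lift inherits the cuts and independent sets of its base, and they found Ramanujan graphs with cut fraction $0.944$ for $d=3$ and $0.875$ for $d=4$. Their conjecture thus implies that these values are hard to distinguish from the values of random graphs. It is an average-case hypothesis, and it is not known to follow from any worst-case assumption.

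\subsection{Our results and comparison to previous results}

Our main result, Theorem \ref{thm:main}, is that such gaps are NP-hard under randomised reductions. It holds for every degree $d\ge3$ and every Ramanujan graph, and for a class of problems that includes Max-$q$-Cut and Independent Set. For Max-Cut on cubic graphs it gives the following.

\begin{theorem}\label{thm:cubic}
For every sufficiently small $\varepsilon>0$, it is NP-hard under randomised polynomial time reductions to decide which of the following holds for a simple cubic graph.
\begin{description}
\item[Completeness] The cut fraction is at least $17/18-\varepsilon$.
\item[Soundness] The cut fraction is at most $0.9242$.
\end{description}
\end{theorem}

\begin{corollary}\label{cor:ratios}
Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm achieves any of the ratios in the third column of Table \ref{tab:ratios} on simple $d$-regular graphs.
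\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|l|}
\hline
Problem & $d$ & This paper & Previous bound\\
\hline
Max-Cut & 3 & $0.9786$ & $151/152\approx0.9934$ \cite{BK01}\\
Max-Cut & 4 & $0.9648$ & \\
Max-Cut & 5 & $0.9429$ & \\
Max-Cut & 6 & $0.9348$ & \\
Independent Set & 4 & $0.962$ & $47/48\approx0.979$ \cite{CC}\\
Independent Set & 5 & $0.856$ & $45/46\approx0.978$ \cite{CC}\\
Vertex Cover & 4 & $1.028$ & $53/52\approx1.019$ \cite{CC}\\
Vertex Cover & 5 & $1.115$ & $51/50=1.02$ \cite{CC}\\
\hline
\end{tabular}
\caption{Inapproximability ratios. A bound is stronger the further it is from $1$. The previous bounds assume only $\mathrm{P}\ne\mathrm{NP}$.}\label{tab:ratios}
\end{table}

The preprint \cite{UGT} is used only through its main statement, Theorem \ref{thm:ug} below. Without it, all of our results hold under the Unique Games Conjecture.

\subsection{The limitations of the reduction}

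We do not determine the best ratio for cubic graphs, which lies between $0.9326$ and $0.9786$. A better Ramanujan graph would help little, since no cubic one has cut fraction above $0.9472$ (Remark \ref{rem:limit}). We also do not prove the conjecture of Kunisky and Yu. In the soundness case our graphs have an optimum no larger than that of a random regular graph, up to $\varepsilon$, but they are not distributed like one.

\subsection{Outline of proof}

As in other reductions from Unique Games \cite{KKMO,Rag}, we attach a long code to each vertex of the game. Our alphabet is the set of directed edges of the Ramanujan graph. Each half-edge of the output graph gets a point of a long code as its \emph{type}, and half-edges are joined at random according to their types. A good labelling of the game selects a coordinate in which the output looks like a lift of the Ramanujan graph. This gives completeness.

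For soundness we gradually replace the edges by uniformly random ones and follow the logarithm of a partition function. This is the interpolation method of \cite{GT,FL,BGT}. The derivative is a sum of quadratic forms, evaluated at \emph{profiles} that record how several independent random solutions depend on the types. The usual argument needs these forms to be positive semidefinite. Ours are not, and cannot be, because of completeness. They are, however, positive semidefinite on profiles that are constant on each long code. The main work is to show that the profiles are essentially of this kind when the game has small value.

The neighbourhood of a typical half-edge is a tree, and the types are broadcast down this tree from the root. A solution feels the types only through the boundary of the tree, and in effect only through a bounded amount of information about each boundary type. When the game has small value, the invariance principle lets us replace the broadcast by a Gaussian one. In a Gaussian broadcast the best way to reconstruct the root is linear, and the Ramanujan property says precisely that linear reconstruction fails once there is a little noise. This is the Kesten--Stigum threshold \cite{KS}. It is known to govern other restricted forms of reconstruction as well \cite{MP,JM}.

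This argument rules out correlation with any test function that is fixed in advance, whereas a profile could point in a direction that depends on the graph and on the solutions. We therefore reward the solutions for correlating with a test function, in the spirit of the coupled systems of spin glass theory, and apply the tree argument to the rewarded system. This bounds an exponential moment, which is strong enough to handle all test functions at once.

\subsection{Organisation of paper}

Section \ref{sec:prelim} gives definitions and the results that we quote. Section \ref{sec:red} describes the reduction, states the key lemma, Lemma \ref{lem:key}, and deduces the main theorem. Section \ref{sec:num} lists explicit Ramanujan bases and proves Theorem \ref{thm:cubic} and Corollary \ref{cor:ratios}. Appendix \ref{app:graphs} proves the basic properties of our random graphs. Appendix \ref{app:tree} proves non-reconstruction, and Appendix \ref{app:key} proves the key lemma.

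\section{Preliminaries}\label{sec:prelim}

We first define the problems that we treat and the objects that we plant. We then recall Unique Games and two tools from Gaussian analysis. The degree $d\ge3$ is fixed throughout.

\subsection{Conflict problems}

\begin{definition}
A \emph{conflict problem} consists of a finite set $\Sigma$ of spins, a subset $\Sigma_0\subseteq\Sigma$ and a weight function $h:\Sigma\to[0,1]$. For a multigraph $G=(V,E)$ and $\sigma\in\Sigma^V$, let
\[
H_G(\sigma)=\sum_{v\in V}h(\sigma_v)-\sum_{uv\in E}[\sigma_u=\sigma_v\in\Sigma_0],
\]
where square brackets denote an indicator. Let $\OPT(G)=\max_\sigma H_G(\sigma)$ and $\opt(G)=\OPT(G)/|V|$.
\end{definition}

Max-$q$-Cut is the case $\Sigma=\Sigma_0=\{1,\dots,q\}$ and $h=0$. For $q=2$, a $d$-regular graph has cut fraction $1+2\opt(G)/d$. Independent Set is the case $\Sigma=\{0,1\}$, $\Sigma_0=\{1\}$ and $h(x)=x$. Here $\OPT(G)$ is the independence number, since dropping one end of a violated edge never decreases $H_G$.

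The \emph{configuration model} $C_{n,d}$, for even $n$, has $n$ vertices with $d$ half-edges each, joined by a uniformly random perfect matching. Define
\[
\rand=\limsup_{n\to\infty}\E\opt(C_{n,d}).
\]
The variable $\opt(C_{n,d})$ is concentrated. With probability bounded away from zero $C_{n,d}$ is simple, and it is then a uniformly random simple $d$-regular graph \cite{Wor}. So any upper bound that holds with high probability for random simple $d$-regular graphs also bounds $\rand$.

\subsection{Ramanujan bases}

We allow the vertices of the planted graph to have different weights, which makes the examples smaller.

\begin{definition}
A \emph{base} of degree $d$ is a square matrix $M$ of non-negative integers with all row sums equal to $d$, together with a positive probability vector $\pi$ such that $\pi_iM_{ij}=\pi_jM_{ji}$. It is \emph{Ramanujan} if $d$ is a simple eigenvalue and all other eigenvalues have absolute value at most $2\sqrt{d-1}$. Its optimum is
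\[
\opt(M)=\max_{\tau}\Big(\sum_i\pi_ih(\tau_i)-\frac12\sum_{i,j}\pi_iM_{ij}[\tau_i=\tau_j\in\Sigma_0]\Big),
\]
where $\tau$ assigns a spin to each row of $M$.
\end{definition}

The adjacency matrix of a Ramanujan graph, with $\pi$ uniform, is a Ramanujan base, and the two meanings of $\opt$ agree for it.

Let $\Omega=\{(i,j):M_{ij}>0\}$, with the probability measure $\mu(i,j)=\pi_iM_{ij}/d$. The \emph{reversal} $(i,j)\mapsto(j,i)$ preserves $\mu$. To sample a \emph{star}, pick $i\sim\pi$ and list the pairs $(i,j)$, each $M_{ij}$ times, in uniformly random order. A star is an exchangeable random element of $\Omega^d$ with marginals $\mu$. We write $L^2_0(\mu)$ for the space of functions on $\Omega$ with mean zero.

\subsection{Unique Games}

A \emph{unique game} with $R$ labels is a multigraph on a vertex set $U$, without loops or isolated vertices, with a permutation $\varphi_e$ of $\{1,\dots,R\}$ for each directed edge $e$. Opposite directions have inverse permutations. A labelling $\lambda:U\to\{1,\dots,R\}$ satisfies $e=(u,w)$ if $\varphi_e(\lambda(u))=\lambda(w)$. The \emph{value} of the game is the largest fraction of edges that a labelling can satisfy.

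\begin{theorem}[Unique Games Theorem \cite{UGT}]\label{thm:ug}
For every $\zeta\in(0,1/2)$ there are a constant $R$ and a polynomial time reduction from 3SAT to unique games with $R$ labels, such that satisfiable formulas give value at least $1-\zeta$ and unsatisfiable formulas give value at most $\zeta$.
\end{theorem}

\subsection{Influences and Gaussians}

Give $\Omega^R$ the measure $\mu^R$. The \emph{influence} of coordinate $i$ on $F:\Omega^R\to\real$ is $\Inf_i(F)=\E\Var_{x_i}F(x)$. It is convex in $F$. For $\eta\in(0,1)$, let $TF(x)$ be the expected value of $F$ after each coordinate of $x$ has independently been resampled with probability $\eta$. We call a function \emph{$\eta$-smooth} if it equals $TF$ for some $F$ with $|F|\le1$. The influences of such a function sum to at most $\max_j j(1-\eta)^{2j}\le1/\eta$.

Let $\chi$ be the vector of functions in an orthonormal basis of $L^2_0(\mu)$. Every $F:\Omega^R\to\real$ is a polynomial in the vectors $\chi(x_1),\dots,\chi(x_R)$ that is affine in each of them, and we use this polynomial to evaluate $F$ at any $R$ real vectors of the same dimension.

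Let $(\omega_0,\dots,\omega_m)$ be a random element of $\Omega^{m+1}$ with marginals $\mu$. Let $(z_0,\dots,z_m)$ be the centred Gaussian vector with the same covariances as $(\chi(\omega_0),\dots,\chi(\omega_m))$. Take $R$ independent copies of each tuple, and collect the copies of $\omega_j$ in $\bom_j$ and the copies of $z_j$ in $\bz_j$.

\begin{theorem}[Invariance principle \cite{MOO,Mos,IM}]\label{thm:inv}
Let $\Theta:\real^\ell\to\real$ be Lipschitz and let $\eta,\delta>0$. There is $\kappa>0$, depending only on $\eta$, $\delta$, $\ell$, the Lipschitz constant and the law of $(\omega_0,\dots,\omega_m)$, with the following property. For every $R$, all $\eta$-smooth $F_1,\dots,F_\ell$ with all influences at most $\kappa$, and all indices $j_1,\dots,j_\ell$,
\[
\big|\E\Theta\big(F_1(\bom_{j_1}),\dots,F_\ell(\bom_{j_\ell})\big)-\E\Theta\big(F_1(\bz_{j_1}),\dots,F_\ell(\bz_{j_\ell})\big)\big|\le\delta.
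\]
\end{theorem}

This is the version for Lipschitz test functions in \cite[Section 3]{IM}, applied to the finite probability space formed by the support of $(\omega_0,\dots,\omega_m)$.

\begin{theorem}[Gaussian maximal correlation, see {\cite[Chapter 10]{Jan}}]\label{thm:maxcor}
Let $z$ and $z'$ be jointly Gaussian vectors. If $|\Cov(F(z),F'(z'))|\le\rho\sqrt{\Var F(z)\Var F'(z')}$ for all linear $F$ and $F'$, then the same holds for all square integrable $F$ and $F'$.
\end{theorem}

\section{The reduction and its soundness}\label{sec:red}

Fix a conflict problem, a Ramanujan base $M$ and a unique game. The reduction has two small rational parameters. They are the noise rate $\eta$ and the fraction $\gamma$ of half-edges that are at first left unused.

\subsection{Types, vertices and requests}

The set of \emph{types} is $\types=U\times\Omega^R$, and $u$ is the \emph{location} of the type $(u,x)$. Under the measure $\nu$ on $\types$, the location is chosen proportionally to its degree and $x\sim\mu^R$ is independent of it. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\nu)$. We use three Markov operators on $\types$.
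\begin{itemize}
\item $\Pi$ keeps the location and resamples $x$ from $\mu^R$.
\item $J$ keeps the location and reverses every coordinate of $x$.
\item $K$ moves from $u$ along a uniformly random edge $e=(u,w)$, moves each coordinate $i$ to position $\varphi_e(i)$, and then resamples each coordinate independently with probability $\eta$.
\end{itemize}
All three are reversible with respect to $\nu$, so they are self-adjoint contractions. Moreover $K\Pi=\Pi K$ and $J\Pi=\Pi J=\Pi$.

The graph is built from two kinds of \emph{nodes}. A \emph{vertex} has $d$ \emph{ports}, each with a type. To sample a vertex, pick a location $u$ proportionally to its degree and pick $R$ independent stars. Port $j$ gets the type $(u,x)$, where $x_i$ is the $j$-th entry of the $i$-th star. The types of the ports are exchangeable and have marginals $\nu$.

A \emph{request} has two \emph{ends}, each with a type. Let $W_1$ be the law of a pair $(a,b)$, where $a\sim\nu$ and $b$ is obtained from $a$ by a step of $K$, a step of $J$ and another step of $K$. Let $W_0=\nu\times\nu$ and $W_t=tW_1+(1-t)W_0$. Each $W_t$ is symmetric and has marginals $\nu$.

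Let $\Lambda$ be an integer with $\Lambda\ge1/\nu(a)$ for all $a\in\types$, so that $|\types|\le\Lambda$. Put
\[
n=\Lambda^{2d}\qquad\text{and}\qquad n_E=(1-\gamma)dn/2.
\]

\begin{definition}
For $t\in[0,1]$, the random graph $G_t$ is constructed as follows.
\begin{enumerate}
\item Sample $\mathrm{Poisson}(n)$ vertices, and $\mathrm{Poisson}(n_E)$ requests with law $W_t$, all independently.
\item Independently for each type, choose a uniformly random matching of maximum size between the ports and the ends of that type. The matched pairs are called \emph{links}.
\item Every request with both ends linked becomes an edge between the corresponding vertices.
\end{enumerate}
A port without a link is \emph{free}. The vertex of a port $p$ is $v(p)$. We regard the nodes, types and links as part of $G_t$.
\end{definition}

The reduction outputs $G_1$ after a small clean-up, and the other values of $t$ are used in the analysis. Asymptotic notation refers to $\Lambda\to\infty$ with all small parameters fixed. It is uniform in the game, in $t$ and in the test functions introduced later. So it will be enough to take $\Lambda$ larger than both $\max_a1/\nu(a)$ and some constant. For constant $R$ this makes $n$ polynomial in the size of the game.

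The number of ports of type $a$ has mean $dn\nu(a)$, and the number of ends of type $a$ has mean $(1-\gamma)dn\nu(a)$. Both have variance at most $d^2n\nu(a)$. Call the nodes \emph{typical} if, for every $a$, both numbers are within $dn\nu(a)/\Lambda$ of their means. By Chebyshev's inequality this fails with probability at most $2\Lambda^4/n=o(1)$. When the nodes are typical, there are $(1+o(1))n$ vertices, every end is linked, and
\begin{equation}\label{eq:free}
\text{there are }(1+o(1))\gamma dn\nu(a)\text{ free ports of each type }a.
\end{equation}

The next three lemmas hold for every game. They are proved in Appendix \ref{app:graphs}. A function of nodes and links is \emph{$C$-Lipschitz} if it does not depend on the numbering of the nodes, and changes by at most $C$ when we add one link or one node without links.

\begin{lemma}\label{lem:conc}
Let $C$ be a constant. For any family of at most $3^\Lambda$ functions $F$ that are $C$-Lipschitz, $\E\max_F|F(G_t)-\E F(G_t)|=o(n)$.
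\end{lemma}

\begin{lemma}\label{lem:null}
$\E\OPT(G_0)\le(\rand+3d\gamma)n+o(n)$.
\end{lemma}

\begin{lemma}\label{lem:clean}
From $G_1$ one can compute in polynomial time a simple $d$-regular graph $G$ such that $|\opt(G)-\OPT(G_1)/n|\le d\gamma$ with probability $1-o(1)$.
\end{lemma}

\subsection{Completeness}

\begin{proposition}\label{prop:comp}
If the game has value at least $1-\zeta$, then $\E\OPT(G_1)\ge(\opt(M)-d\eta-d\zeta)n$.
\end{proposition}

\begin{proof}
Let $\lambda$ be an optimal labelling and let $\tau$ attain $\opt(M)$. Give the type $(u,x)$ the spin $\tau_i$, where $x_{\lambda(u)}=(i,j)$. All ports of a vertex get the same spin, and we assign this spin to the vertex. The expected total weight of the vertices is $n\sum_i\pi_ih(\tau_i)$.

Consider a request with law $W_1$ whose first end has type $(u,x)$, and let $(i,j)=x_{\lambda(u)}\sim\mu$. With probability at least $1-2\eta-2\zeta$, both steps of $K$ use satisfied edges and neither resamples the labelled coordinate. The two ends then have spins $\tau_i$ and $\tau_j$. Every edge comes from a request, so the expected number of violated edges is at most
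\[
\frac{dn}2\Big(\sum_{i,j}\mu(i,j)[\tau_i=\tau_j\in\Sigma_0]+2\eta+2\zeta\Big).
\]
Subtracting this from the expected weight gives the claim.
\end{proof}

\subsection{Profiles and interpolation}

For $\beta>0$, let $Z(G)=\sum_\sigma e^{\beta H_G(\sigma)}$. The \emph{Gibbs measure} gives $\sigma$ the probability $e^{\beta H_G(\sigma)}/Z(G)$. We have
\begin{equation}\label{eq:Z}
\beta\OPT(G)\le\log Z(G)\le\beta\OPT(G)+|V|\log|\Sigma|.
\end{equation}
Let $\bsig=(\sigma^1,\dots,\sigma^k)$ consist of $k$ independent samples from the Gibbs measure, so that $\bsig_v\in\Sigma^k$ for each vertex $v$. We write $\langle\cdot\rangle$ for the expectation over $\bsig$ with the graph fixed.

\begin{definition}
For $c\in\Sigma^k$, the \emph{profile} $\psi_c:\types\to[0,1]$ of $\bsig$ maps a type $a$ to the fraction of free ports $p$ of type $a$ with $\bsig_{v(p)}=c$. If no port of type $a$ is free, then $\psi_c(a)=0$.
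\end{definition}

The key lemma says that, after one step of $K$, a profile depends on little more than the location. It is proved in Appendix \ref{app:key}, and it is the only place where we need $M$ to be Ramanujan.

\begin{lemma}\label{lem:key}
For all $\eta\in(0,1)$, $\beta,\delta>0$ and $k\ge1$ there are $\gamma_0,\zeta_0>0$, not depending on $R$, such that the following holds. If $0<\gamma\le\gamma_0$ and the game has value at most $\zeta_0$, then for all $t\in[0,1]$ and $c\in\Sigma^k$ the profile in $G_t$ satisfies
\[
\E\big\langle\|(I-\Pi)K\psi_c\|^2\big\rangle\le\delta+o(1).
\]
\end{lemma}

\begin{proposition}\label{prop:sound}
For all $\eta\in(0,1)$ and $\beta>0$ there are $\gamma_0,\zeta_0>0$, not depending on $R$, such that if $0<\gamma\le\gamma_0$ and the game has value at most $\zeta_0$, then
\[
\E\OPT(G_1)\le\E\OPT(G_0)+\frac{d+\log|\Sigma|}{\beta}\,n+o(n).
\]
\end{proposition}

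\begin{proof}
Let $\theta=1-e^{-\beta}$ and choose $k_0\ge1$ with $\sum_{k>k_0}\theta^k/k\le1$. Apply Lemma \ref{lem:key} for each $k\le k_0$ with $\delta=|\Sigma|^{-k_0}/k_0$, and take the smallest $\gamma_0$ and $\zeta_0$.

The numbers of requests of the different kinds $(a,b)$ are independent Poisson variables with means $n_EW_t(a,b)$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\E\log Z(G_t)=n_E\sum_{a,b}\big(W_1(a,b)-W_0(a,b)\big)\Delta_t(a,b),
\]
where $\Delta_t(a,b)$ is the change in $\E\log Z(G_t)$ when one extra request $(a,b)$ is added before the links are drawn.

Given the nodes, this change is $O(1)$ by Lemma \ref{lem:add} in Appendix \ref{app:graphs}. So atypical nodes contribute $o(1)$. When the nodes are typical, we may link the old ends first. The extra request then adds an edge between two distinct uniformly random free ports of types $a$ and $b$. By \eqref{eq:free} we may take these ports to be independent, at a cost of $o(1)$. Adding an edge $uv$ changes $\log Z$ by
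\[
\log\big(1-\theta\langle[\sigma_u=\sigma_v\in\Sigma_0]\rangle\big)
=-\sum_{k\ge1}\frac{\theta^k}k\sum_{c\in\Sigma_0^k}\big\langle[\bsig_u=c][\bsig_v=c]\big\rangle .
\]
Averaging over the two ports and summing over $a$ and $b$ gives
\[
\frac{\mathrm d}{\mathrm dt}\E\log Z(G_t)
=n_E\sum_{k\ge1}\frac{\theta^k}k\sum_{c\in\Sigma_0^k}\E\big\langle(\psi_c,1)^2-(K\psi_c,JK\psi_c)\big\rangle+o(n).
\]
Put $f_c=(I-\Pi)K\psi_c$. Since $J\Pi=\Pi J=\Pi$, and since $\Pi K\psi_c$ has the same mean as $\psi_c$,
\[
(K\psi_c,JK\psi_c)=\|\Pi K\psi_c\|^2+(f_c,Jf_c)\ge(\psi_c,1)^2-\|f_c\|^2.
\]
So the inner sum over $c$ is at most $\sum_c\E\langle\|f_c\|^2\rangle$. For $k\le k_0$ this is at most $1/k_0+o(1)$ by Lemma \ref{lem:key}. For every $k$ it is at most $1$, because $\sum_c\|f_c\|^2\le\sum_c\|\psi_c\|^2\le\sum_c(\psi_c,1)\le1$.

The derivative is therefore at most $2n_E+o(n)\le dn+o(n)$. Integrating over $t$ and applying \eqref{eq:Z} to $G_1$ and $G_0$ completes the proof.
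\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Fix a conflict problem, a Ramanujan base $M$ of degree $d\ge3$, and $\varepsilon\in(0,1)$. There is a randomised polynomial time algorithm that maps a 3SAT formula to a simple $d$-regular graph $G$ such that, with probability at least $2/3$, the following holds.
\begin{description}
\item[Completeness] If the formula is satisfiable, then $\opt(G)\ge\opt(M)-\varepsilon$.
\item[Soundness] If the formula is unsatisfiable, then $\opt(G)\le\rand+\varepsilon$.
\end{description}
\end{theorem}

\begin{proof}
Take $\eta\le\varepsilon/(8d)$ and $\beta=8(d+\log|\Sigma|)/\varepsilon$, and let $\gamma_0$ and $\zeta_0$ be given by Proposition \ref{prop:sound}. Take $\gamma\le\min(\gamma_0,\varepsilon/(8d))$ and $\zeta\le\min(\zeta_0,\varepsilon/(8d))$. Apply Theorem \ref{thm:ug} with this $\zeta$, sample $G_1$, and output the graph $G$ of Lemma \ref{lem:clean}. The sampling can be done in polynomial time up to an error of $o(1)$ in total variation.

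The function $\OPT$ is $1$-Lipschitz. By Lemmas \ref{lem:conc} and \ref{lem:clean}, with probability $1-o(1)$ the value $\opt(G)$ is within $\varepsilon/8+o(1)$ of $\E\OPT(G_1)/n$. For a satisfiable formula, the latter is at least $\opt(M)-\varepsilon/4$ by Proposition \ref{prop:comp}. For an unsatisfiable formula, it is at most $\rand+\varepsilon/2+o(1)$ by Proposition \ref{prop:sound} and Lemma \ref{lem:null}.
\end{proof}

\section{Numerical results}\label{sec:num}

To apply Theorem \ref{thm:main} we need a Ramanujan base with a large optimum and an upper bound on $\rand$. The bases below can be checked by hand. The upper bounds are taken from the literature.

\subsection{Bases for Max-Cut}

All four bases have the form
\[
M=\begin{pmatrix}P&Q\\Q&P\end{pmatrix},\qquad P=\operatorname{diag}(1,0,\dots,0),
\]
where the two blocks are the two sides of the cut. Table \ref{tab:bases} lists $Q$ and a vector $w$ with $w_iQ_{ij}=w_jQ_{ji}$, and $\pi$ is proportional to $(w,w)$. Only the edges in $P$ are uncut, so the cut fraction is at least $1-w_1/(d\sum_iw_i)$. The eigenvalues of $M$ are those of $Q+P$ together with the negatives of those of $Q-P$.

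\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$d$ & $Q$ & $w$ & Spectrum of $Q+P$ & Spectrum of $Q-P$ & Cut & Random\\
\hline
3 & $\left(\begin{smallmatrix}0&2&0&0\\1&0&1&1\\0&2&1&0\\0&1&0&2\end{smallmatrix}\right)$ & $(1,2,1,2)$ & $3,\ 1,\ \pm\sqrt3$ & see text & $17/18$ & $0.9242$\\
4 & $\left(\begin{smallmatrix}0&3\\2&2\end{smallmatrix}\right)$ & $(2,3)$ & $4,\ -1$ & $(1\pm\sqrt{33})/2$ & $9/10$ & $0.8683$\\
5 & $\left(\begin{smallmatrix}1&3\\4&1\end{smallmatrix}\right)$ & $(4,3)$ & $5,\ -2$ & $4,\ -3$ & $31/35$ & $0.8351$\\
6 & $\left(\begin{smallmatrix}4&1\\5&1\end{smallmatrix}\right)$ & $(5,1)$ & $6,\ 0$ & $2\pm\sqrt6$ & $31/36$ & $0.8049$\\
\hline
\end{tabular}
\caption{Ramanujan bases for Max-Cut. The last column is strictly larger than the upper bound of \cite{CLMS} on the cut fraction of a random $d$-regular graph. That bound is tabulated to five decimals, and slightly improved, in \cite[Table 1]{Har25}.}\label{tab:bases}
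\end{table}

For $d=3$, the characteristic polynomial of $Q-P$ is $x^4-2x^3-6x^2+10x+1$. At the points $-2\sqrt2,\,-1,\,0,\,2,\,2\sqrt2$ it takes the values
\[
17+12\sqrt2,\quad-12,\quad1,\quad-3,\quad17-12\sqrt2.
\]
The last value is positive because $289>288$. The signs alternate, so all four roots lie in $(-2\sqrt2,2\sqrt2)$. For $d=4,5,6$ the Ramanujan property can be read from the table. The value $17/18$ matches the example of Kunisky and Yu \cite{KY}, and $9/10$ improves on their $0.875$.

\begin{remark}\label{rem:limit}
Suppose that a cut $\tau$ of a cubic Ramanujan base, with values $\pm1$, leaves a fraction $u$ of the edges uncut. A stationary non-backtracking walk of length five uses only cut edges with probability at least $1-5u$. So the product of the values of $\tau$ at its two ends has mean at most $-1+10u$. The transition matrix of this walk is $(M^5-9M^3+16M)/48$, whose eigenvalues are at least $-\sqrt2/3$. Hence $u\ge(1-\sqrt2/3)/10>0.0528$.
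\end{remark}

\subsection{Bases for Independent Set}

The base $\left(\begin{smallmatrix}0&d\\d-1&1\end{smallmatrix}\right)$, with $\pi$ proportional to $(d-1,d)$, has the eigenvalues $d$ and $1-d$. It is therefore Ramanujan for $d\le5$. Its first class is an independent set, of density $3/7$ for $d=4$ and $4/9$ for $d=5$. In a random $d$-regular graph, with high probability the largest independent set has density at most $0.412$ for $d=4$ and at most $0.380$ for $d=5$ \cite{LO,Har23}.

\subsection{The resulting ratios}

\begin{proof}[Proof of Theorem \ref{thm:cubic} and Corollary \ref{cor:ratios}]
Theorem \ref{thm:cubic} is Theorem \ref{thm:main} applied to the first row of Table \ref{tab:bases}.

For Max-Cut, the quotients of the last two columns of that table are strictly below $0.9786$, $0.9648$, $0.9429$ and $0.9348$. For Independent Set we have $0.412/(3/7)<0.962$ and $0.380/(4/9)<0.856$. Vertex covers are the complements of independent sets, and $0.588/(4/7)>1.028$ and $0.620/(5/9)>1.115$.

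For small $\varepsilon$, an algorithm with one of the stated ratios would thus distinguish the two cases of Theorem \ref{thm:main}. This would give $\mathrm{NP}\subseteq\mathrm{BPP}$, which is equivalent to $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Conclusions}

We have shown that the gap between a Ramanujan base and a random regular graph is hard in the worst case, for every conflict problem. For Max-Cut on cubic graphs this more than triples the distance of the inapproximability ratio from $1$. Any better upper bound for random regular graphs improves our ratios automatically.

The main open problem is to close the gap between $0.9326$ and $0.9786$. A natural next step is to use bases slightly beyond the Ramanujan bound. The reduction and its completeness remain valid for such bases, but the proof of Lemma \ref{lem:key} does not, and one would have to estimate how much the soundness grows.

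It would also be interesting to make the reduction deterministic, and to treat problems such as Min-Bisection or Dominating Set. The obstacle to the latter is the part of a profile that depends only on the location. A unique game of small value gives no control over this part, and we rely on it entering the interpolation with a favourable sign.

{\small
\begin{thebibliography}{99}

\bibitem{AK} P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.} 237, 2000.

\bibitem{BBKMW} A. S. Bandeira, J. Banks, D. Kunisky, C. Moore and A. S. Wein. Spectral planting and the hardness of refuting cuts, colorability, and communities in random graphs. \emph{COLT}, 2021.

\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \emph{Ann. Probab.} 41, 2013.

\bibitem{BK99} P. Berman and M. Karpinski. On some tighter inapproximability results. \emph{ICALP}, 1999.

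\bibitem{BK01} P. Berman and M. Karpinski. Efficient amplifiers and bounded degree optimization. ECCC TR01-053, 2001.

\bibitem{BGH} R.-D. Buhai, S. Ghoshal, N. Huang, P. Kothari, E. Lee, K. Makarychev and Y. Makarychev. Optimal algorithms and hardness for Max-Cut in bounded degree graphs. arXiv:2610.27216, 2026.

\bibitem{CC} M. Chleb\'ik and J. Chleb\'ikov\'a. Complexity of approximating bounded variants of optimization problems. \emph{Theoret. Comput. Sci.} 354, 2006.

\bibitem{CLMS} A. Coja-Oghlan, P. Loick, B. F. Mezei and G. B. Sorkin. The Ising antiferromagnet and max cut on random regular graphs. \emph{SIAM J. Discrete Math.} 36, 2022.

\bibitem{FKL} U. Feige, M. Karpinski and M. Langberg. Improved approximation of Max-Cut on graphs of bounded degree. \emph{J. Algorithms} 43, 2002.

\bibitem{FL} S. Franz and M. Leone. Replica bounds for optimization problems and diluted spin systems. \emph{J. Stat. Phys.} 111, 2003.

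\bibitem{GW} M. X. Goemans and D. P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM} 42, 1995.

\bibitem{GT} F. Guerra and F. L. Toninelli. The thermodynamic limit in mean field spin glass models. \emph{Comm. Math. Phys.} 230, 2002.

\bibitem{HLZ} E. Halperin, D. Livnat and U. Zwick. MAX CUT in cubic graphs. \emph{J. Algorithms} 53, 2004.

\bibitem{Har23} V. Harangi. Improved replica bounds for the independence ratio of random regular graphs. \emph{J. Stat. Phys.} 190, 2023.

\bibitem{Har25} V. Harangi. RSB bounds on the maximum cut. arXiv:2506.21296, 2025.

\bibitem{IM} M. Isaksson and E. Mossel. Maximally stable Gaussian partitions with discrete applications. \emph{Israel J. Math.} 189, 2012.

\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{JM} S. Janson and E. Mossel. Robust reconstruction on trees is determined by the second eigenvalue. \emph{Ann. Probab.} 32, 2004.

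\bibitem{KS} H. Kesten and B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37, 1966.

\bibitem{Khot} S. Khot. On the power of unique 2-prover 1-round games. \emph{STOC}, 2002.

\bibitem{KKMO} S. Khot, G. Kindler, E. Mossel and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37, 2007.

\bibitem{KY} D. Kunisky and X. Yu. Computational hardness of detecting graph lifts and certifying lift-monotone properties of random regular graphs. arXiv:2404.17012, 2024.

\bibitem{LO} M. Lelarge and M. Oulamara. Replica bounds by combinatorial interpolation for diluted spin systems. \emph{J. Stat. Phys.} 173, 2018.

\bibitem{Mos} E. Mossel. Gaussian bounds for noise correlation of functions. \emph{Geom. Funct. Anal.} 19, 2010.

\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 2010.

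\bibitem{MP} E. Mossel and Y. Peres. Information flow on trees. \emph{Ann. Appl. Probab.} 13, 2003.

\bibitem{UGT} OpenAI. The Unique Games Theorem. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem{Rag} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC}, 2008.

\bibitem{Tre} L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. \emph{STOC}, 2001.

\bibitem{Wor} N. C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1999.

\bibitem{Yan} M. Yannakakis. Node- and edge-deletion NP-complete problems. \emph{STOC}, 1978.

\end{thebibliography}
}

\appendix

\section{Properties of the random graphs}\label{app:graphs}

This appendix proves Lemmas \ref{lem:conc}, \ref{lem:null} and \ref{lem:clean}. It then describes the graph $G_t$ as seen from a free port.

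\subsection{Concentration}

\begin{lemma}\label{lem:add}
If $F$ is $C$-Lipschitz, then adding one node changes $\E[F\mid\text{nodes}]$ by $O(C)$.
\end{lemma}

\begin{proof}
A node has at most $d$ ports or ends. So it is enough to couple uniform maximum matchings of $(A,B)$ and of $(A\cup\{x\},B)$ so that they differ in at most two pairs.

Sample the second matching. If $|A|<|B|$, delete the pair that contains $x$. If $|A|\ge|B|$ and $x$ is matched, move its partner to a uniformly random unmatched element of $A$. The result is a maximum matching of $(A,B)$. Its law is invariant under permutations of $A$ and of $B$, so it is uniform.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Condition on the nodes, and let $N$ be their number. The links are determined by one uniform permutation per type, and these permutations have total length $O(N)$. A transposition changes $F$ by $O(1)$. By Azuma's inequality, $F$ deviates from its conditional mean by more than $x$ with probability at most $2e^{-\Omega(x^2/N)}$. The largest of $3^\Lambda$ such deviations therefore has expectation $O(\sqrt{n\Lambda})=o(n)$.

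The conditional mean depends only on the vector that counts the nodes of each kind, and there are at most $2\Lambda^d$ kinds. By Lemma \ref{lem:add}, simultaneously for all $F$, its deviation from $\E F$ is at most a constant times the expected $\ell_1$ distance from this vector to an independent copy. The entries are Poisson variables whose means sum to $O(n)$. By the Cauchy--Schwarz inequality, the $\ell_1$ distance between two independent copies has expectation $O(\sqrt{n\Lambda^d})=o(n)$.
\end{proof}

\subsection{Comparison with regular graphs}

\begin{proof}[Proof of Lemma \ref{lem:null}]
Since $\OPT$ is at most the number of vertices, atypical nodes contribute at most $o(n)$. Condition on the vertices and on the set of linked ports, in a typical outcome. When $t=0$ the types of all ends are independent with the same law. The ends are therefore exchangeable, and the edges of $G_0$ form a uniform perfect matching of the linked ports.

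Add isolated vertices until there are $n'$ vertices, where $n'$ is the least even integer above $(1+\gamma)n$. This does not decrease $\OPT$. There are now $2\gamma dn+o(n)$ ports without links. We can generate $G_0$ from $C_{n',d}$ by deleting the edges at these ports and pairing up uniformly the linked ports that lost their partners. By symmetry the result has the correct law.

Deleting an edge increases $\OPT$ by at most $1$, and adding an edge does not increase it. The conditional mean of $\OPT(G_0)$ is thus at most $\rand\cdot n'+2\gamma dn+o(n)$. The lemma follows because $\rand\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clean}]
Assume that the nodes are typical, and reveal the links one request at a time. By \eqref{eq:free}, the second end of a request chooses uniformly among at least $\gamma dn/(2\Lambda)$ ports. At most $d(d+1)$ of these create a loop or a parallel edge. So in expectation $O(\Lambda)=o(n)$ edges have to be deleted to make $G_1$ simple.

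Delete them and take $2d$ disjoint copies of the result. If a vertex has degree $d-j$, place a $j$-regular subgraph of $K_{d,d}$ on its $2d$ copies. This gives a simple $d$-regular graph $G$. With probability $1-o(1)$ it has $(2d+o(1))n$ vertices and $\gamma d^2n+o(n)$ new edges. Each edge affects $\OPT$ by at most $1$, so $\opt(G)$ is within $d\gamma/2+o(1)$ of $\OPT(G_1)/n$.
\end{proof}

\subsection{The view from a free port}\label{app:view}

The \emph{tree of depth $r$} has vertices on levels $0,\dots,r-1$, with a single vertex on level $0$. Each vertex has one upper port and $d-1$ lower ports. The upper port $p_0$ on level $0$ is free, and we call it the \emph{root}. Every lower port is linked to the upper end of a request of its own. The lower end of this request is linked to the upper port of a vertex on the next level, except below the last level, where it is \emph{dangling}. If the tree has $V_r$ vertices and $E_r$ requests, then it has $V_r+E_r-1$ links. It has $m=(d-1)^r$ dangling ends.

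Types are assigned to the tree by the following \emph{broadcast}. The root gets a type $X_0\sim\nu$. Types are copied across links. At each node, the lower types are drawn from the law of a vertex, or from $W_t$, conditioned on the upper type. Let $X_1,\dots,X_m$ be the types of the dangling ends.

Take $G_t$ conditioned on having typical nodes, and take an independent broadcast. Link the dangling ends to distinct uniformly random free ports $p_1,\dots,p_m$ of $G_t$ with types $X_1,\dots,X_m$. Call the result $G_t^+$.

\begin{lemma}\label{lem:view}
Let $\Psi$ be a function of a graph and one of its free ports, with values in $[-1,1]$, that is invariant under isomorphisms preserving the types. Then
\[
\frac1{\gamma dn}\E\sum_{p\text{ free}}\Psi(G_t,p)\le\E\Psi(G_t^+,p_0)+2\gamma E_r+o(1).
\]
\end{lemma}

\begin{proof}
Put $\Psi'=1-\Psi\in[0,2]$. A \emph{copy} of the tree in $G_t$ is a choice of distinct nodes, and of an upper port or end for each of them, such that the links of the tree are present and the root is free. Lower ports are taken in their given order. Each free port is the root of at most one copy. So $\sum_p\Psi'(G_t,p)$ is at least the sum of $\Psi'$ over the roots of all copies.

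We use the Mecke formula for Poisson processes, together with the exchangeability of the ports of a vertex and of the ends of a request. It shows that the expected sum over copies equals
\begin{equation}\label{eq:mecke}
(dn)^{V_r}\big((1-\gamma)dn\big)^{E_r}\,\E\big[\Psi'\cdot[\text{the new nodes form a copy}]\big].
\end{equation}
Here $V_r$ new vertices and $E_r$ new requests, with prescribed roles in the tree, are sampled independently and added before the links are drawn.

Keep only the outcomes where the old nodes are typical and the new types agree across every link of the tree. Given such nodes, the links of the tree are all present with probability $(1+o(1))\prod_a1/(dn\nu(a))$, where $a$ runs over the types of the $V_r+E_r-1$ links. Given this, the root is free with probability $(1+o(1))\gamma$. Given both events, the old ends and the dangling ends are sent to the old ports by a uniform type-preserving injection, exactly as in $G_t^+$.

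The probability of the new types, multiplied by $\prod_a1/\nu(a)$, is their probability under the broadcast. Hence \eqref{eq:mecke} is at least
\[
(1-o(1))\,\gamma dn\,(1-\gamma)^{E_r}\E\Psi'(G_t^+,p_0)\ge\gamma dn\big(\E\Psi'(G_t^+,p_0)-2\gamma E_r-o(1)\big).
\]
By the variance bounds preceding \eqref{eq:free}, the expected number of free ports is at most $\gamma dn+O(\sqrt{n\Lambda})$. Subtracting the first estimate from the second proves the lemma.
\end{proof}

\section{Non-reconstruction for games of small value}\label{app:tree}

This appendix shows that a bounded amount of information about each dangling end says almost nothing about the root beyond its location. The set of \emph{test functions} is
\[
\tests=\{f:\types\to[-1,1]\ :\ \Pi f=0\}.
\]
Let $\cols$ be a finite set of colours. A \emph{colouring} is a map $g$ from $\types$ to the simplex of probability vectors on $\cols$. We extend any $\Gamma:\cols^m\to[-1,1]$ multilinearly to $m$-tuples of probability vectors, which amounts to drawing the $m$ colours independently.

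\begin{lemma}\label{lem:nonrec}
For all $\eta\in(0,1)$ and $\delta>0$ there is a depth $r$ with the following property. For every finite $\cols$ there is $\zeta_0>0$, not depending on $R$, such that if the game has value at most $\zeta_0$, then
\[
\big|\E\big[Kf(X_0)\,\Gamma(g(X_1),\dots,g(X_m))\big]\big|\le\delta
\]
for all $t\in[0,1]$, all $f\in\tests$, all colourings $g$ and all $\Gamma:\cols^m\to[-1,1]$.
\end{lemma}

It is essential that $r$ is chosen before $\cols$, since the number of colours in Appendix \ref{app:key} grows with $r$. The proof needs one fact about the base and one about the game.

\subsection{The non-backtracking operator}

Let $B$ be the Markov operator on $\Omega$ that moves from the first entry of a star to the second entry and then reverses. It preserves $\mu$, and
\[
(d-1)B\alpha(i,j)=\sum_lM_{il}\,\alpha(l,i)-\alpha(j,i).
\]
The next lemma is the usual Ihara--Bass computation.

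\begin{lemma}\label{lem:nb}
The spectral radius of $B$ on $L^2_0(\mu)$ is at most $(d-1)^{-1/2}$.
\end{lemma}

\begin{proof}
Suppose that $(d-1)B\alpha=z\alpha$, where $\alpha\ne0$ has mean zero and $z$ is a complex number with $|z|>\sqrt{d-1}$. Put $\xi(i)=\sum_lM_{il}\alpha(l,i)$, which has mean zero under $\pi$. Then $z\alpha(i,j)+\alpha(j,i)=\xi(i)$. Combining this with the same equation for $(j,i)$ gives
\[
(z^2-1)\alpha(i,j)=z\xi(i)-\xi(j).
\]
In particular $\xi\ne0$. Substituting into the definition of $\xi$ gives $(z^2-1)\xi=zM\xi-d\xi$. So $\xi$ is an eigenvector of $M$ with eigenvalue $x=z+(d-1)/z$.

The matrix $M$ is self-adjoint on $L^2(\pi)$ and Ramanujan, so $x$ is real and $|x|\le2\sqrt{d-1}$. Both roots of $z^2-xz+d-1$ then have modulus $\sqrt{d-1}$, which is a contradiction.
\end{proof}

\subsection{Influences}

The following is the standard decoding argument of \cite{KKMO}.

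\begin{lemma}\label{lem:decode}
Let the game have value at most $\zeta$, let $f:\types\to[-1,1]$ and let $\kappa>0$. Each function $Kf(u,\cdot)$ is $\eta$-smooth. If $u$ is chosen proportionally to its degree, then $Kf(u,\cdot)$ has an influence above $\kappa$ with probability at most $16\zeta/(\kappa^2\eta)$.
\end{lemma}

\begin{proof}
Write $f_w=f(w,\cdot)$. The function $Kf(u,\cdot)$ is the average, over the edges $e=(u,w)$, of $Tf_w$ with its coordinates permuted by $\varphi_e$. So it is $\eta$-smooth.

Let $S_w$ be the set of coordinates with influence at least $\kappa/2$ on $Tf_w$. Then $|S_w|\le2/(\kappa\eta)$. Call $u$ \emph{bad} if some coordinate $i_u$ has influence above $\kappa$ on $Kf(u,\cdot)$. Influences are convex and at most $1$. So if $u$ is bad, then $\varphi_e(i_u)\in S_w$ for at least a fraction $\kappa/2$ of the edges $e=(u,w)$.

Label each vertex $u$ independently, by $i_u$ with probability $1/2$ and by a uniform element of $S_u$ otherwise. Use an arbitrary label when the chosen option does not exist. A uniformly random directed edge is then satisfied with probability at least $\Pr[u\text{ is bad}]\cdot\frac\kappa2\cdot\frac14\cdot\frac{\kappa\eta}2$, and this is at most $\zeta$.
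\end{proof}

\subsection{The proof of Lemma \ref{lem:nonrec}}

\begin{proof}
Let $\|B^r\|$ denote the operator norm on $L^2_0(\mu)$, and put
\[
\rho=(1-\eta)^r\,\|B^r\|\,\sqrt{(d-1)^r/\eta}.
\]
By Lemma \ref{lem:nb} and Gelfand's formula, $\rho\to0$ as $r\to\infty$. Choose $r\ge1$ so that $\rho\le\delta/4$.

\medskip\noindent\emph{Reduction to a product distribution.}
The broadcast crosses a request as follows. With probability $t$ it takes steps of $K$, $J$ and $K$. Otherwise the request is \emph{fresh}, and the broadcast draws a new type from $\nu$ and then takes a step of $K$. Let $Y_j$ be the type just before the last step of $K$ on the way to the $j$-th dangling end. These last steps are independent and $\Gamma$ is multilinear. So the expectation in the lemma equals
\begin{equation}\label{eq:target}
\E\big[Kf(X_0)\,\Gamma(Kg(Y_1),\dots,Kg(Y_m))\big].
\end{equation}

The \emph{skeleton} consists of the set of fresh requests, and of all locations and edges of the game that are used to generate $X_0,Y_1,\dots,Y_m$. Condition on the skeleton, and rename the coordinates down the tree according to the permutations $\varphi_e$. The $R$ coordinates of $(X_0,Y_1,\dots,Y_m)$ are then independent copies of a tuple $(\omega_0,\dots,\omega_m)$ with marginals $\mu$. The law of this tuple depends only on $M$, $\eta$, $r$ and the set of fresh requests. So only finitely many laws occur, and they do not depend on $t$ or on the game.

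\medskip\noindent\emph{Linear correlations.}
Let $\alpha_0,\dots,\alpha_m\in L^2_0(\mu)$. If the path to the $j$-th dangling end contains a fresh request, then $\omega_0$ and $\omega_j$ are independent. Otherwise the path consists of $r$ steps of $B$ and $2r-1$ noise steps, and each noise step multiplies $L^2_0(\mu)$ by $1-\eta$. In both cases
\[
|\E\alpha_0(\omega_0)\alpha_j(\omega_j)|\le(1-\eta)^r\|B^r\|\,\|\alpha_0\|\,\|\alpha_j\|.
\]
Next condition on the values at the upper ends of the $m$ lowest requests. Then $\omega_1,\dots,\omega_m$ are independent, and each is a new sample from $\mu$ with probability at least $\eta$. Hence
\[
\Var\sum_{j=1}^m\alpha_j(\omega_j)\ge\eta\sum_{j=1}^m\|\alpha_j\|^2\ge\frac\eta m\Big(\sum_{j=1}^m\|\alpha_j\|\Big)^2.
\]
Since $m=(d-1)^r$, the correlation between $\alpha_0(\omega_0)$ and $\sum_{j\ge1}\alpha_j(\omega_j)$ is at most $\rho$ in absolute value.

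The Gaussians $z_0,\dots,z_m$ have the same covariances. So the same bound holds between linear forms in $z_0$ and in $(z_1,\dots,z_m)$. By the Cauchy--Schwarz inequality it also holds for $R$ independent copies. By Theorem \ref{thm:maxcor}, any function of $\bz_0$ and any function of $(\bz_1,\dots,\bz_m)$, both with values in $[-1,1]$, have covariance at most $\rho$ in absolute value.

\medskip\noindent\emph{Invariance.}
Let $\clip$ and $\proj$ be the nearest point projections onto $[-1,1]$ and onto the simplex. The function
\[
\Theta(x,y_1,\dots,y_m)=\clip(x)\,\Gamma(\proj y_1,\dots,\proj y_m)
\]
has a Lipschitz constant that is bounded in terms of $m$ and $|\cols|$. Choose $\kappa$ so that Theorem \ref{thm:inv} holds with error $\delta/4$, for all such $\Theta$ and for $\clip$, under each of the finitely many laws.

Given the skeleton, $Kf(X_0)$ is a function $F_0(\bom_0)$, and $Kg(Y_j)$ is a vector valued function $F_j(\bom_j)$. Together these have $1+m|\cols|$ real components. Each of the $m+1$ locations is marginally distributed proportionally to degree. So by Lemma \ref{lem:decode}, all components are $\eta$-smooth with all influences at most $\kappa$, except on a set of skeletons of probability at most $16(1+m|\cols|)\zeta_0/(\kappa^2\eta)$. Choose $\zeta_0$ so that this is at most $\delta/4$.

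Fix a skeleton outside this set. The function $F_0$ has mean zero, because $\Pi Kf=K\Pi f=0$. Invariance gives $|\E\clip F_0(\bz_0)|\le\delta/4$. With the covariance bound, this gives
\[
|\E\Theta(F_0(\bz_0),\dots,F_m(\bz_m))|\le\delta/4+\rho\le\delta/2.
\]
The projections do not move the values $F_j(\bom_j)$. So by invariance for $\Theta$, the conditional value of \eqref{eq:target} is at most $3\delta/4$ in absolute value. The exceptional skeletons add at most $\delta/4$.
\end{proof}

\section{Proving that the profiles depend only on the location}\label{app:key}

This appendix proves Lemma \ref{lem:key}. Fix $\eta$, $\beta$, $\delta$, $k$ and $c\in\Sigma^k$. For $f\in\tests$ and $s>0$, define
\[
S_f(\bsig)=\sum_{p\text{ free}}Kf(\type p)\,[\bsig_{v(p)}=c],
\qquad
\langle\,\cdot\,\rangle_f=\frac{\langle\,\cdot\;e^{sS_f}\rangle}{\langle e^{sS_f}\rangle}.
\]
The \emph{tilted measure} $\langle\cdot\rangle_f$ rewards the $k$ solutions for correlating with $Kf$. We first show that a small reward has little effect for any one $f$. We then pass to all $f$ at once.

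\subsection{One test function}

\begin{lemma}\label{lem:one}
There are $s,\gamma_0,\zeta_0>0$, not depending on $R$ or $c$, such that if $0<\gamma\le\gamma_0$ and the game has value at most $\zeta_0$, then in $G_t$, for all $t\in[0,1]$ and $f\in\tests$,
\[
\E\langle S_f\rangle_f\le(\delta+o(1))\gamma dn.
\]
\end{lemma}

\begin{proof}
Let $r$ be the depth given by Lemma \ref{lem:nonrec} for $\eta$ and $\delta/4$. Choose $\gamma_0$ and $s$ so that
\[
2\gamma_0E_r\le\delta/4\qquad\text{and}\qquad e^{2s(m+1)}-1\le\delta/4.
\]
We apply Lemma \ref{lem:view} to $\Psi(G,p)=Kf(\type p)\,\langle[\bsig_{v(p)}=c]\rangle_f$. It remains to prove that $\E\Psi(G_t^+,p_0)\le3\delta/4+o(1)$.

Suppose that the dangling ends of the tree lead to vertices with fixed values $c_1,\dots,c_m\in\Sigma^k$. Let $D(c_1,\dots,c_m)$ be the total Gibbs weight of all $k$-tuples of assignments to the vertices of the tree. This weight includes the vertices of the tree, its inner edges and the $m$ edges that leave it, and it has no tilt. Let $A(c_1,\dots,c_m)$ be the part of this total in which the vertex of the root has the value $c$. Then $0\le A\le D$, and $\max D/\min D\le e^{\beta km}$.

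In passing from $G_t$ to $G_t^+$, the port $p_0$ is added to the free ports and $p_1,\dots,p_m$ are removed from them. Ignoring this change in $S_f$ alters each tilted weight by a factor of at most $e^{s(m+1)}$. So the tilted probability in $G_t^+$ that $\bsig_{v(p_0)}=c$ is within $\delta/4$ of
\[
q=\frac{\langle A(\bsig_{v(p_1)},\dots,\bsig_{v(p_m)})\rangle_f}{\langle D(\bsig_{v(p_1)},\dots,\bsig_{v(p_m)})\rangle_f},
\]
where both averages use the tilted measure of $G_t$. That measure is independent of the tree.

Draw $L$ independent samples $\bsig^{(1)},\dots,\bsig^{(L)}$ from the tilted measure of $G_t$. Give each free port $p$ the colour $(\bsig^{(1)}_{v(p)},\dots,\bsig^{(L)}_{v(p)})$, which lies in $\cols=(\Sigma^k)^L$. Let $\hat A$ and $\hat D$ be the averages of $A$ and $D$ over the samples. Then $\hat A/\hat D$ is a fixed function $\Gamma:\cols^m\to[0,1]$ of the colours of $p_1,\dots,p_m$.

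Given $G_t^+$, the quantity $\hat A-q\hat D$ is an average of $L$ independent centred variables, each bounded by $\max D$. Hence
\[
\E|\hat A/\hat D-q|\le\frac{\max D}{\sqrt L\,\min D}\le\frac{e^{\beta km}}{\sqrt L}.
\]
Choose $L$ so that this is at most $\delta/4$, and let $\zeta_0$ be given by Lemma \ref{lem:nonrec} for this $\cols$.

Now condition on $G_t$ and on the $L$ samples. This does not affect the law of the broadcast. Let $g(a)$ be the law of the colour of a uniformly random free port of type $a$. By \eqref{eq:free} we may, at a cost of $o(1)$, choose $p_1,\dots,p_m$ independently given their types. The conditional expectation of $Kf(X_0)\hat A/\hat D$ is therefore
\[
\E\big[Kf(X_0)\,\Gamma(g(X_1),\dots,g(X_m))\big]+o(1)\le\delta/4+o(1),
\]
by Lemma \ref{lem:nonrec}. Adding the two earlier errors of $\delta/4$ gives the required bound.
\end{proof}

\subsection{The proof of Lemma \ref{lem:key}}

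\begin{proof}
Take $s$, $\gamma_0$ and $\zeta_0$ from Lemma \ref{lem:one}, and put $\Phi_f=\log\langle e^{sS_f}\rangle$. As a function of $s$, this is convex, vanishes at $0$ and has derivative $\langle S_f\rangle_f$. So $\Phi_f\le s\langle S_f\rangle_f$, and Lemma \ref{lem:one} gives
\[
\E\Phi_f\le s(\delta+o(1))\gamma dn\qquad\text{for every }f\in\tests.
\]

The set $\tests$ is a polytope. Each of its extreme points is determined by the entries that equal $1$ and the entries that equal $-1$. So the set $\tests^*$ of extreme points has size at most $3^\Lambda$. Each $\Phi_f$ is $(2k\beta+ds)$-Lipschitz, and Lemma \ref{lem:conc} gives
\[
\E\max_{f\in\tests^*}\Phi_f\le s(\delta+o(1))\gamma dn.
\]
Since $S_f$ is linear in $f$, its maximum over $\tests$ is attained in $\tests^*$. By Jensen's inequality,
\[
s\Big\langle\max_{f\in\tests}S_f\Big\rangle\le\log\sum_{f\in\tests^*}\langle e^{sS_f}\rangle\le\max_{f\in\tests^*}\Phi_f+\Lambda\log3.
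\]
As $\Lambda=o(n)$, we conclude that
\begin{equation}\label{eq:max}
\E\Big\langle\max_{f\in\tests}S_f\Big\rangle\le(\delta+o(1))\gamma dn.
\end{equation}

For any $\bsig$, the function $f_c=(I-\Pi)K\psi_c$ lies in $\tests$, because $\psi_c$ has values in $[0,1]$. When the nodes are typical, \eqref{eq:free} gives
\[
\|f_c\|^2=(Kf_c,\psi_c)=\frac{S_{f_c}(\bsig)}{\gamma dn}+o(1)\le\frac1{\gamma dn}\max_{f\in\tests}S_f(\bsig)+o(1).
\]
The maximum is never negative, since $0\in\tests$. Atypical nodes contribute $o(1)$ to $\E\langle\|f_c\|^2\rangle$, since $\|f_c\|\le1$. Taking expectations and using \eqref{eq:max} completes the proof.
\end{proof}

\end{document}
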